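\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent {\bf Proof:~}}
\newcommand{\qed}{\hfill {\bf QED}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the reduction to phase oscillators near Hopf bifurcation with $S_N$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ashwin and Rodrigues showed that $N$ identical systems just past a supercritical Hopf bifurcation, coupled weakly and with full permutation symmetry, have an attracting invariant torus. The flow on it is a Kuramoto-Sakaguchi system, corrected at the next order by interactions of at most four phases. We give a short and elementary proof of this theorem. The phase equation is obtained by multiplying the equation for $\log z_j$ by one complex number and taking the real part. The interaction terms are read off from the ways in which four indices can coincide. We never solve for the amplitudes, and we use neither Fenichel's theorems, nor the existence of isochrons, nor the classification of cubic equivariants. The estimates are uniform in the Hopf parameter $\lambda$: the torus exists for coupling strengths $\epsilon$ up to a constant multiple of $\lambda$, and the second order remainder is $O(\epsilon^2/\lambda)$. We also treat the tail of the normal form, and give an example that delimits the sense in which the truncated equations are valid for long times.
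\end{abstract}

\section{Introduction}

Networks of self-sustained oscillators serve as models for rhythms in neural, chemical and mechanical systems \cite{Kur84,PieDaf19,Win80}. When the interaction is weak, the product of the limit cycles survives as an invariant torus, and one phase per oscillator is enough to describe the long-term behaviour \cite{AshSwi92}. For identical oscillators with all-to-all coupling the most familiar phase model is the Kuramoto-Sakaguchi system \cite{SakKur86}
\begin{equation}\label{eq:KS}
\dot\phi_j=\Omega+\frac{\epsilon}{N}\sum_{k=1}^N\xi\cos(\phi_k-\phi_j+\chi).
\end{equation}

Ashwin and Rodrigues \cite[Theorem 3.2]{AshRod16} found the generic correction to \eqref{eq:KS} at a small distance $\lambda$ beyond a Hopf bifurcation. Up to errors $O(\epsilon\lambda^2)$ and $O(\epsilon^2)$, the phases obey $\dot\phi=X(\phi)$, where
\begin{equation}\label{eq:X}
\begin{split}
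X_j(\phi)={}&\tilde\Omega(\phi,\epsilon)+\frac{\epsilon}{N}\sum_{k}g_2(\phi_k-\phi_j)
+\frac{\epsilon}{N^2}\sum_{k,\ell}g_3(\phi_k+\phi_\ell-2\phi_j)\\
&+\frac{\epsilon}{N^2}\sum_{k,\ell}g_4(2\phi_k-\phi_\ell-\phi_j)
+\frac{\epsilon}{N^3}\sum_{k,\ell,m}g_5(\phi_k+\phi_\ell-\phi_m-\phi_j).
\end{split}
\end{equation}
Here $\tilde\Omega$ does not depend on $j$, and
\begin{equation}\label{eq:g}
\begin{split}
g_2(\phi)&=\xi_1^0\cos(\phi+\chi_1^0)+\lambda\xi_1^1\cos(\phi+\chi_1^1)+\lambda\xi_2^1\cos(2\phi+\chi_2^1),\\
g_n(\phi)&=\lambda\xi_n^1\cos(\phi+\chi_n^1),\qquad n=3,4,5.
\end{split}
\end{equation}
The added terms matter for the dynamics: for instance, they can produce chaos \cite{BicAshRod16}.

The proof in \cite{AshRod16} starts from the list of thirteen equivariants of degree at most three due to Dias and Rodrigues \cite{DiaRod09}. It expands the coupling term by term in polar coordinates, passes to a slow-fast system, solves for the amplitudes to first order, and appeals twice to Fenichel's theory \cite{Fen79}. The quickest alternative we know of is classical phase reduction, which uses the isochrons or the phase response of one oscillator \cite{Kur84,Win80}. Le\'on and Paz\'o \cite{LeoPaz19} and Le\'on {\em et al} \cite{Leo24,Leo25} obtain non-pairwise interactions in this way for Stuart-Landau oscillators. Another route is the parametrisation method of von der Gracht, Nijholt and Rink \cite{GraNijRin23}, applied to particular cubic couplings in \cite{MuoNakBic26}. These methods shorten the calculation. To arrive at the full theorem, however, one still has to supply the persistence theorem for the torus \cite{Fen71}, a description of all symmetric couplings, and the dependence on $\lambda$ for a general Hopf oscillator.

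In this paper we prove the theorem using only the implicit function theorem, Gronwall's inequality and the Arzel\`a-Ascoli theorem. A graph transform shows that the amplitudes on the torus are nearly constant. This rough bound is all that we need to know about them, because their leading contribution to $\frac{d}{dt}\log z_j$ lies on a fixed real line in $\C$ and can be projected out. What remains of a cubic term is a combination of the exponentials $e^{i(\phi_k+\phi_\ell-\phi_m-\phi_j)}$. Unless two of the phases cancel, the only choices are whether $k=\ell$ and whether $m=j$. The four outcomes are $g_3$, $g_4$, $g_5$ and the second harmonic of $g_2$.

Section~\ref{sec:setting} sets out the hypotheses. Section~\ref{sec:reduction} deals with the cubic terms and states the theorem, whose proof occupies Section~\ref{sec:proof}. Section~\ref{sec:examples} checks the coefficients against \cite{AshRod16} and gives an example concerning the time of validity. Section~\ref{sec:discussion} compares the proofs and records where the ingredients come from. Like the proof in \cite{AshRod16}, Section~\ref{sec:proof} treats systems that are exactly in normal form; Appendix~\ref{app:tail} removes this assumption.

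\section{Coupled Hopf bifurcations with $S_N$ symmetry}
\label{sec:setting}

The theorem concerns the following system near the origin of $\C^N$:
\begin{equation}\label{eq:system}
\dot z_j=f(z_j,\lambda)+\epsilon G_j(z,\lambda,\epsilon),\qquad j=1,\ldots,N.
\end{equation}
This is the centre manifold equation \cite[(3.1)]{AshRod16}, with its $O(\epsilon^2)$ terms included in $G$. We keep the hypotheses made there. The origin is an equilibrium for all small $(\lambda,\epsilon)$, the map $G$ commutes with permutations of the coordinates, and the linearization of $f$ at $0$ has eigenvalues $\lambda\pm i\omega$ with $\omega=\omega(\lambda)\neq0$. The right hand side is smooth, meaning that it has as many derivatives as are needed to obtain a $C^r$ torus for a given $r$.

The usual Poincar\'e-Birkhoff changes of variable \cite{GSS88}, recalled in Appendix~\ref{app:tail}, give
\begin{align}
f(z_j,\lambda)&=z_jV(|z_j|^2,\lambda)+O(|z_j|^7),\qquad V(0,\lambda)=\lambda+i\omega,\label{eq:f}\\
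G_j(z,\lambda,0)&=a_0(\lambda)z_j+a_{-1}(\lambda)\av{z_k}+F_j(z,\lambda)+O(|z|^5).\label{eq:G}
\end{align}
Here $F$ is $S_N$-equivariant, and its components are linear combinations of the monomials $z_kz_\ell\bar z_m$. Angle brackets denote the average over all the indices that appear other than $j$, each running from $1$ to $N$. We say that the system is {\em in normal form} if the remainder in \eqref{eq:f} vanishes and $G$ commutes with the rotations $z\mapsto e^{i\theta}z$.

Write $V_s$ for the derivative of $V(s,\lambda)$ in its first argument. The Hopf bifurcation is generic and supercritical when
\begin{equation}\label{eq:super}
\re a_1<0,\qquad\text{where } a_1:=V_s(0,0).
\end{equation}

\section{Phase equations for a weakly coupled system}
\label{sec:reduction}

We need the cubic terms only at points where all the amplitudes are equal.

\begin{lemma}\label{lem:cubic}
Suppose that $F_j(z)=\sum_{k,\ell,m}M_{jk\ell m}z_kz_\ell\bar z_m$ defines an $S_N$-equivariant map. Then there are $b_\pm,b_0,\ldots,b_5\in\C$ such that, for $w=(e^{i\phi_1},\ldots,e^{i\phi_N})$ and all $j$,
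\begin{equation}\label{eq:cubic}
\begin{split}
F_j(w)/w_j={}&b_0+b_1\av{e^{i(\phi_k-\phi_\ell)}}+b_+\av{e^{i(\phi_k-\phi_j)}}+b_-\av{e^{i(\phi_j-\phi_k)}}\\
&+b_2\av{e^{2i(\phi_k-\phi_j)}}+b_3\av{e^{i(\phi_k+\phi_\ell-2\phi_j)}}\\
&+b_4\av{e^{i(2\phi_k-\phi_\ell-\phi_j)}}+b_5\av{e^{i(\phi_k+\phi_\ell-\phi_m-\phi_j)}}.
\end{split}
\end{equation}
\end{lemma}

\proof
After averaging over $S_N$ we may assume that $M_{jk\ell m}$ depends only on which of its indices are equal. The indicator of a pattern of equalities is a product of factors such as $\delta_{k\ell}$ and $1-\delta_{k\ell}$. By linearity it therefore suffices to treat the case where $M$ is a product of Kronecker deltas. Then $F_j(w)/w_j$ is obtained from $e^{i(\phi_k+\phi_\ell-\phi_m-\phi_j)}$ by identifying some of the four indices and summing freely over those not identified with $j$.

If one of $k,\ell$ is identified with one of $m,j$, two phases cancel. A single phase difference remains, possibly zero, and we get a term in the first line of \eqref{eq:cubic}. Otherwise the only possible identifications are $k=\ell$ and $m=j$. Making both, only the second, only the first, or neither gives the term in $b_2$, $b_3$, $b_4$ or $b_5$ respectively.
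\qed

We can now state the theorem of Ashwin and Rodrigues, with the dependence on $\lambda$ made explicit.

\begin{theorem}\label{thm:main}
Fix $N$ and $r\geq1$, and let \eqref{eq:system} satisfy the hypotheses of Section~\ref{sec:setting}, including \eqref{eq:super}. There are positive constants $\lambda_0$, $e_0$ and $C$ such that the following hold for $0<\lambda<\lambda_0$ and $|\epsilon|<\epsilon_0(\lambda):=e_0\lambda$.
\begin{itemize}
\item[(a)] The system has an attracting invariant $N$-torus of class $C^r$.
\item[(b)] There are phase coordinates on this torus, given by $\phi_j=\arg z_j$ if the system is in normal form, in which
\begin{equation}\label{eq:main}
\dot\phi=X(\phi)+\epsilon\tilde g(\phi)+E(\phi),\qquad |\tilde g|\leq C\lambda^2,\qquad |E|\leq C\epsilon^2/\lambda.
\end{equation}
The vector field $X$ has the form (\ref{eq:X},\ref{eq:g}), with $\tilde\Omega$ a symmetric function of the phases, and $\tilde g$ does not depend on $\epsilon$.
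\item[(c)] The constants $\xi$ and $\chi$ in \eqref{eq:g} are independent of $\lambda$ and $\epsilon$. For an open and dense set of the coefficients in \eqref{eq:G} they can all be taken non-zero.
\item[(d)] If also $0<|\epsilon|\leq\lambda^3$, every solution on the torus, lifted to $\R^N$, satisfies
$$
\Big|\phi(t)-\phi(0)-\int_0^tX(\phi(u))\,du\Big|\leq 2C|\epsilon|\lambda^2t,\qquad t\geq0.
$$
Thus the accumulated truncation error stays below any given tolerance for a time of order $|\epsilon|^{-1}\lambda^{-2}$.
\end{itemize}
In particular, whatever the value of $N$, each term of $X$ involves at most four phases.
\end{theorem}

As in \cite{AshRod16}, the admissible range of parameters depends on $r$. The time of validity is obtained there by integrating the error term, which is (d), and is made precise as a comparison of solutions in \cite[Corollary 3.3]{AshRod16}. We recover those estimates as well. The conditions on $\epsilon$ in (d) and in the corollary hold in the limit taken in \cite{AshRod16}, where $\lambda$ is fixed and $\epsilon\to0$.

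\begin{corollary}\label{cor:main}
There is $c_1>0$ with the following property. In Theorem~\ref{thm:main} let $0<\epsilon\leq\lambda^3$ and $\epsilon^a\leq\lambda^2$, where $0<a<1$. If $\phi$ solves \eqref{eq:main}, and $\tilde\phi$ solves the truncated equation with the same initial value, then
$$
|\phi(t)-\tilde\phi(t)|<\epsilon^a\qquad\text{for }0\leq t\leq c_1\epsilon^{a-1}\lambda^{-2}.
$$
If all the $\xi^1_n$ are replaced by zero, the same bound holds for $0\leq t\leq c_1\epsilon^{a-1}\lambda^{-1}$.
\end{corollary}

\proof
For some constant $L$, the truncated vector field has Lipschitz constant at most $L\epsilon$ and the omitted terms are bounded by $L\epsilon\lambda^p$, where $p=2$ in the first case and $p=1$ in the second. On the stated interval $\epsilon t\leq c_1$, so Gronwall's inequality gives
$|\phi-\tilde\phi|\leq L\epsilon\lambda^pt\,e^{L\epsilon t}\leq Lc_1e^{Lc_1}\epsilon^a$.
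Take $c_1=1/(2L)$.
\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin with a case of Hadamard's graph transform. Write $\|h\|_r$ for the largest of the suprema of $|h|,|Dh|,\ldots,|D^rh|$, and let $U=\{y\in\R^N:|y|\leq1\}\times\T^N$.

\begin{lemma}\label{lem:graph}
There is $\eta=\eta(N,r)>0$ with the following property. Let $\Phi_T$ be the flow of
$$
\frac{dy}{dT}=-2y+P(y,\phi),\qquad \frac{d\phi}{dT}=\nu+Q(y,\phi),
$$
where $\nu\in\R^N$ is arbitrary and $\|P\|_{r+1},\|Q\|_{r+1}\leq\eta$ on $U$. Then $U$ is a trapping region, and its attractor $\bigcap_{T\geq0}\Phi_T(U)$ is the graph of a function $h_*:\T^N\to\R^N$ with $\|h_*\|_r\leq1$.
\end{lemma}

\proof
For $\eta<2$ the vector field points into $U$ along its boundary. By Gronwall's inequality, the derivatives of $\Phi_T$ of orders $1$ to $r+1$ are bounded on $U$ for $0\leq T\leq1$, uniformly in $\nu$. Variation of constants then gives
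$$
\Phi_1(y,\phi)=\big(e^{-2}y+p(y,\phi),\ \phi+\nu+q(y,\phi)\big),\qquad \|p\|_{r+1},\|q\|_{r+1}=O(\eta).
$$
Let $\mathcal B$ be the set of $h:\T^N\to\R^N$ with $\|h\|_{r+1}\leq1$. For $h\in\mathcal B$, the map $\psi(\phi)=\phi+\nu+q(h(\phi),\phi)$ is within $O(\eta)$ of a translation in $C^{r+1}$. It is therefore a diffeomorphism, and its inverse is also within $O(\eta)$ of a translation. Hence $\Phi_1$ maps the graph of $h$ onto the graph of
$$
\Gamma h=\big(e^{-2}h+p(h,\cdot)\big)\circ\psi^{-1}.
$$
The chain rule gives $\|\Gamma h\|_{r+1}\leq e^{-2}+O(\eta)$, so $\Gamma\mathcal B\subset\mathcal B$ for small $\eta$.

Now take $(y,\phi)\in U$, and put $(y_1,\phi_1)=\Phi_1(y,\phi)$ and $d=|y-h(\phi)|$. The point $\Phi_1(h(\phi),\phi)$ lies on the graph of $\Gamma h$. Its two components differ from $y_1$ and $\phi_1$ by at most $(e^{-2}+O(\eta))d$ and $O(\eta)d$. Since $\Gamma h$ is $1$-Lipschitz, for small $\eta$ we get
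\begin{equation}\label{eq:contract}
|y_1-\Gamma h(\phi_1)|\leq\tfrac12|y-h(\phi)|.
\end{equation}
Let $h_n=\Gamma^n0$. By \eqref{eq:contract}, we have $|y-h_n(\phi)|\leq2^{-n}$ on the compact set $\Phi_n(U)$, which contains the graph of $h_m$ for every $m\geq n$. So the $h_n$ converge uniformly to a function $h_*$ whose graph is $\bigcap_n\Phi_n(U)=\bigcap_{T\geq0}\Phi_T(U)$. As $h_n\in\mathcal B$, the Arzel\`a-Ascoli theorem shows that $h_*$ is $C^r$ with $\|h_*\|_r\leq1$.
\qed

For the rest of this section the system is in normal form. All $O(\cdot)$ estimates are uniform in the phases and in small $\lambda>0$ and $\epsilon$.

\paragraph{Logarithmic coordinates.}
By \eqref{eq:super} and the implicit function theorem, $\re V(s,\lambda)=0$ has a smooth solution $s=R^2=\rho\lambda+O(\lambda^2)$, where $\rho=-1/\re a_1>0$. Define real numbers $\Omega$, $\mu$ and $\kappa$ by
$$
V(R^2,\lambda)=i\Omega,\qquad R^2V_s(R^2,\lambda)=-\mu(1+i\kappa).
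$$
Then $\mu=\lambda+O(\lambda^2)$, and $\kappa=\im V_s/\re V_s$ is a smooth function of $\lambda$, also at $\lambda=0$. The substitution $z_j=Re^{x_j+i\phi_j}$ turns \eqref{eq:system} into
\begin{equation}\label{eq:log}
\dot x_j+i\dot\phi_j=i\Omega+\mu v(x_j)+\epsilon W_j(x,\phi,\epsilon),
\end{equation}
where $W_j=G_j/z_j$ and
\begin{equation}\label{eq:v}
v(x)=\frac{V(R^2e^{2x},\lambda)-V(R^2,\lambda)}{\mu}=-2(1+i\kappa)x+O(x^2).
\end{equation}
For bounded $x$, the functions $v$ and $W_j$ and their derivatives are bounded uniformly in $\lambda$, because $R^2=O(\mu)$ and $G$ vanishes at $z=0$.

\paragraph{The torus.}
If $\epsilon=0$ the torus is $x=0$. Otherwise put $x=\delta y$ and $T=\mu t$, where $\delta=K|\epsilon|/\mu$ and $K\geq1$. As long as $\delta\leq1$, equation \eqref{eq:log} takes the form in Lemma~\ref{lem:graph} with $\nu_j=\Omega/\mu$ and
$$
\|P\|_{r+1}=O(\delta+1/K),\qquad \|Q\|_{r+1}=O(\delta),
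$$
where the implied constants do not depend on $K$. Choose $K$ large and then $e_0$ small, so that the lemma applies for $|\epsilon|<e_0\lambda$. This proves (a), with a torus
\begin{equation}\label{eq:h}
x=h(\phi),\qquad \|h\|_r=O(|\epsilon|/\lambda).
\end{equation}

\paragraph{The phase equation.}
On the torus, (\ref{eq:log}--\ref{eq:h}) give $\dot\phi_j=\Omega+O(\epsilon)$. The rotations $z\mapsto e^{i\theta}z$ preserve $U$ and the flow, so they preserve the attractor. Hence $Dh$ annihilates $\mathbf 1=(1,\ldots,1)$, and
$$
\dot x=Dh(\phi)(\dot\phi-\Omega\mathbf 1)=O(\epsilon^2/\lambda).
$$
Multiply \eqref{eq:log} by
$$
c=c(\lambda):=-(\kappa+i)
$$
and take the real part. The left side becomes $\dot\phi_j-\kappa\dot x_j$. On the right, $c(1+i\kappa)=-i(1+\kappa^2)$ is purely imaginary, so by \eqref{eq:v} the term $\mu v(x_j)$ contributes only $O(\mu x_j^2)=O(\epsilon^2/\lambda)$. Replacing $W_j(x,\phi,\epsilon)$ by $W_j(0,\phi,0)$ causes an error of the same order. Therefore
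\begin{equation}\label{eq:phase}
\dot\phi_j=\Omega+\epsilon\re\big[c\,W_j(0,\phi,0)\big]+O(\epsilon^2/\lambda).
\end{equation}

\paragraph{The coefficients.}
Put $z=Rw$ in \eqref{eq:G}, with $w_k=e^{i\phi_k}$, and write $c_0=c(0)$. Then
$$
c\,W_j(0,\phi,0)=ca_0+ca_{-1}\av{e^{i(\phi_k-\phi_j)}}+\lambda\rho c_0F_j(w,0)/w_j+O(\lambda^2).
$$
Expand $ca_{-1}$ to first order in $\lambda$ and apply Lemma~\ref{lem:cubic} to $F(\cdot,0)$. Equation \eqref{eq:phase} becomes \eqref{eq:main}, with
\begin{equation}\label{eq:coeffs}
\begin{split}
\xi_1^0e^{i\chi_1^0}&=c_0a_{-1}(0),\\
\xi_1^1e^{i\chi_1^1}&=(ca_{-1})'(0)+\rho\big(c_0b_++\overline{c_0b_-}\big),\\
\xi_n^1e^{i\chi_n^1}&=\rho c_0b_n,\qquad n=2,3,4,5,
\end{split}
\end{equation}
and $\tilde\Omega=\Omega+\epsilon\re\big[ca_0+\lambda\rho c_0\big(b_0+b_1\av{e^{i(\phi_k-\phi_\ell)}}\big)\big]$. This proves (b).

The six numbers in \eqref{eq:coeffs} are real-linear functions of $a_{-1}(0)$, $a_{-1}'(0)$ and the coefficients of the products of deltas in the proof of Lemma~\ref{lem:cubic}. These parameters are unconstrained, and each of the six functions maps onto $\C$ because $c_0\neq0$. So outside six real hyperplanes none of the numbers is real, that is, every $\xi\neq0$ and every $\chi\notin\pi\Z$. The parameters determine the corresponding coefficients of \eqref{eq:G} by a linear surjection, and such a map takes open dense sets to open dense sets. This proves (c).

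Finally, $\epsilon^2/\lambda\leq|\epsilon|\lambda^2$ when $|\epsilon|\leq\lambda^3$, so (d) follows by integrating \eqref{eq:main}.
\qed

\section{Examples and consequences}
\label{sec:examples}

\subsection{The coefficients of Ashwin and Rodrigues}

In \cite[Section 4]{AshRod16} the cubic coupling is written with coefficients $a_2,\ldots,a_{11}$. Restricting it to equal amplitudes gives $b_0=a_4$, $b_1=a_5$ and
$$
b_-=a_2,\qquad b_+=a_3+a_8+a_{10},\qquad (b_2,b_3,b_4,b_5)=(a_6,a_7,a_9,a_{11}).
$$
The ratio called $C(\lambda)/A(\lambda)$ there is our $\kappa$, and the constants $\beta_k,\gamma_k$ defined there satisfy $\beta_ke^{i\gamma_k}=c_0a_k$. So \eqref{eq:coeffs} reproduces their coupling functions. In particular, their correction to $g_2$ from the fifth order terms of $f$ is the part $c'(0)a_{-1}(0)=-\kappa'(0)a_{-1}(0)$ of $(ca_{-1})'(0)$.

\subsection{The time of validity for two oscillators}
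\label{sec:time}

One might read validity up to times of order $\epsilon^{-1}\lambda^{-2}$ as saying that each solution stays close to some solution of the truncated equation for that long. This is stronger than Theorem~\ref{thm:main}(d) and Corollary~\ref{cor:main}, and it is false under the hypotheses of the theorem.

Take $N=2$, $V=\lambda+i-s$ and $G_j=(i+\lambda^2)(z_1+z_2)/2$, so that $\Omega=1$ and $c=-i$. Put $\Psi=\phi_1-\phi_2$ and $\Sigma=\phi_1+\phi_2-(2+\epsilon)t$. By \eqref{eq:phase},
$$
\dot\Psi=-\epsilon\lambda^2\sin\Psi+O(\epsilon^2/\lambda),\qquad \dot\Sigma=\epsilon\cos\Psi+O(\epsilon^2/\lambda).
$$
The truncated equations are $\dot\Psi=0$ and $\dot\Sigma=\epsilon\cos\Psi$, so along each of their solutions $\Sigma$ is an affine function of $t$.

Let $\lambda\leq1/32$, and let $\epsilon/\lambda^3>0$ be so small that both remainders above are at most $\epsilon\lambda^2/4$ in modulus. Consider a true solution with $\Psi(0)=\pi/2$. Up to time $1/(2\epsilon\lambda^2)$ it satisfies $|\Psi-\pi/2|\leq5/8$, hence $\sin\Psi\geq3/4$ and $\frac{d}{dt}\cos\Psi\geq\frac38\epsilon\lambda^2$. For $2\leq\epsilon t\leq1/(4\lambda^2)$ it follows that
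$$
\Sigma(2t)-2\Sigma(t)+\Sigma(0)\geq\tfrac38\epsilon^2\lambda^2t^2-\tfrac12\epsilon\lambda^2t\geq\tfrac18(\epsilon\lambda t)^2.
$$
If both phases stay within $\Delta$ of a truncated solution on $[0,2t]$, the left side is at most $8\Delta$. Thus $\Delta\geq(\epsilon\lambda t/8)^2$. Whichever truncated solution is chosen, the error reaches $1$ by the time $16\epsilon^{-1}\lambda^{-1}$.

The same inequality with $2t=c_1\epsilon^{a-1}\lambda^{-2}$ gives $\Delta>\epsilon^a$ once $\epsilon^a$ is small and $\epsilon^a/\lambda^2$ is large. So the condition $\epsilon^a\leq\lambda^2$ cannot be omitted from Corollary~\ref{cor:main}.

\section{Discussion}
\label{sec:discussion}

The proof is shorter than that of \cite{AshRod16} for three reasons. The coupling is kept as a single function $W_j$ until the amplitudes have been eliminated, so there is no term by term expansion. The elimination needs only the bound \eqref{eq:h}, so no amplitude equation is solved and no slow manifold is constructed. Once the amplitudes are equal, Lemma~\ref{lem:cubic} takes the place of the classification in \cite{DiaRod09}, and it needs no assumption that $N\geq4$. Compared with the approaches of \cite{GraNijRin23,LeoPaz19}, there is no change to asymptotic phase, no Floquet decomposition and no homological equation for the torus. Nor do we need the torus to have an expansion in $\epsilon$, which is why the elementary Lemma~\ref{lem:graph} can replace the general persistence theory.

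The ingredients themselves are known. The function $\re(c\log z)=\arg z-\kappa\log|z|$ is the classical asymptotic phase of a Stuart-Landau oscillator \cite{Kur84,Win80}, so $c$ represents its phase response; for general $V$ we use only that this function is correct to first order at the cycle. The observation that slaved amplitudes have negligible velocity underlies the slow-fast argument of \cite{AshRod16}, and appears through the chain rule in the formal expansion of \cite{LeoPaz19}. Lemma~\ref{lem:graph} follows Hadamard \cite{Had01}, and combining a bound on derivatives with contraction in the supremum norm is standard in proofs of the invariant circle theorem \cite{Lan73}. That permutation invariant tensors are spanned by products of Kronecker deltas is a basic fact about the partition algebra \cite{Jon94}. Symmetry has also been used to select phase interactions by Le\'on {\em et al} \cite{Leo26}, who consider inversion rather than permutation symmetry. What we add is the arrangement of these ideas into a complete proof with estimates uniform in $\lambda$, together with the example of Section~\ref{sec:time} and the treatment of the tail below.

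We have kept $N$ fixed, and our constants depend on it. The order $\epsilon^2/\lambda$ of the remainder agrees with the second order terms computed for linearly coupled Stuart-Landau oscillators \cite{LeoPaz19,MuoNakBic26}. Those terms also contain three-phase interactions, and they become comparable to $g_3$ and $g_4$ when $\epsilon$ is of order $\lambda^2$, well inside the range where the torus exists.

\appendix

\section{The tail of the normal form}
\label{app:tail}

A general system \eqref{eq:system} is in normal form only to finite order. The remainder is neglected in \cite{AshRod16}. It does not vanish with $\epsilon$, so for fixed $\lambda$ it has to be absorbed into the definition of the phases. We do this here, which proves Theorem~\ref{thm:main} without exact rotational symmetry.

First we recall how (\ref{eq:f},\ref{eq:G}) are reached. Choose the coordinate in $\C$ so that $f$ has linear part $(\lambda+i\omega)z$. On a monomial of degree $p$ in $z$ and $q$ in $\bar z$, the homological operator acts as a scalar with imaginary part $(p-q-1)\omega$. The monomials with $p-q\neq1$ can therefore be removed one degree at a time, smoothly in $\lambda$. We do this for $f$ up to degree six, by the same change of variable in each $z_j$. We then do it for $G(\cdot,\lambda,0)$ up to degree four, by an $S_N$-equivariant change that differs from the identity by $\epsilon$ times a polynomial. Both changes fix the origin and preserve the form \eqref{eq:system}.

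\paragraph{One oscillator.}
With $z=Re^{u+i\vartheta}$, equation \eqref{eq:f} gives
$$
\dot u+i\dot\vartheta=H(u,\vartheta):=i\Omega+\mu v(u)+\lambda^3W_0(u,\vartheta),
$$
where $W_0$ and its derivatives are bounded uniformly in $\lambda$. The derivation of \eqref{eq:h} used no symmetry. For small $\lambda$ we can apply it with $N=1$, $\epsilon=\lambda^3$ and $r+4$ in place of $r$. It yields an attracting invariant circle $u=u_0(\vartheta)$ with $\|u_0\|_{r+4}=O(\lambda^2)$. On this circle $\dot\vartheta=\Omega+O(\lambda^3)$, which is bounded away from zero because $\omega(0)\neq0$. Normalized time along the circle is then an angle $\theta=\Theta(\vartheta)$ that rotates at a constant speed $\hat\Omega=\Omega+O(\lambda^3)$, and $\Theta(\vartheta)=\vartheta+O(\lambda^3)$ in $C^{r+4}$.

In the coordinates $x=u-u_0(\vartheta)$ and $\theta=\Theta(\vartheta)$ we have
$$
\dot x+i\dot\theta=H+\big(i(\Theta'-1)-u_0'\big)\im H.
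$$
The right side equals $i\hat\Omega$ at $x=0$. Its $x$-derivative is $\mu v'(x)+O(\lambda^3)$, since the factor multiplying $\im H$ is $O(\lambda^2)$ and independent of $x$.

\paragraph{The network.}
Using these coordinates for each oscillator, we obtain
$$
\dot x_j+i\dot\theta_j=i\hat\Omega+\mu\hat v(x_j,\theta_j)+\epsilon\hat W_j(x,\theta,\epsilon),
$$
where $\hat v(0,\theta)=0$, and where $\partial_x\hat v=v'+O(\lambda^2)$ and $\hat W_j=W_j+O(\lambda^2)$ in $C^{r+2}$. The scaling of Section~\ref{sec:proof} applies again, with an additional $O(\lambda^2)$ in the bound for $P$. For small $\lambda_0$ it gives an attracting torus $x=h(\theta)$ with $\|h\|_r=O(|\epsilon|/\lambda)$, on which $\dot\theta_j=\hat\Omega+O(\epsilon)$.

Write $\partial_x\hat v(0,\theta)=A(\theta)+iB(\theta)=-2(1+i\kappa)+O(\lambda^2)$. Since $A<0$, the scalar linear equation
$$
\hat\Omega\hat\kappa'=\mu(B-A\hat\kappa)
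$$
has a unique $2\pi$-periodic solution $\hat\kappa(\theta)$. At its maximum and its minimum $\hat\kappa=B/A$. Hence $\hat\kappa=\kappa+O(\lambda^2)$ everywhere, and then $\hat\kappa'=O(\lambda^3)$. Define
$$
\phi_j=\theta_j-\hat\kappa(\theta_j)x_j.
$$
On the torus $\phi-\theta=O(|\epsilon|/\lambda)$ in $C^1$, so for small $e_0$ the $\phi_j$ are $C^r$ coordinates there. Differentiating along the flow gives
$$
\dot\phi_j=\hat\Omega+\big[\mu(B-A\hat\kappa)-\hat\Omega\hat\kappa'\big]x_j-\epsilon\re\big[(\hat\kappa+i)\hat W_j\big]+O(\epsilon^2/\lambda),
$$
and the coefficient of $x_j$ vanishes by the choice of $\hat\kappa$. Evaluating $(\hat\kappa+i)\hat W_j$ at $(x,\theta,\epsilon)=(0,\phi,0)$ changes the right side by $O(\epsilon^2/\lambda)$. We arrive at \eqref{eq:phase} with $\hat\Omega$ in place of $\Omega$, plus $\epsilon$ times a function that is $O(\lambda^2)$ and independent of $\epsilon$. This function goes into $\tilde g$. The remainder of Section~\ref{sec:proof} uses only \eqref{eq:phase} and \eqref{eq:G}, and applies without change.
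\qed

\end{document}
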